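\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{csquotes}
\usepackage{booktabs}
\usepackage{natbib}

\newcommand{\MAXUSW}{\text{MAX-USW}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tO}{\widetilde O}
\newcommand{\Search}{\textsc{Search}}
\newcommand{\Find}{\textsc{Find}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Yankee Swap with Counters: Fair Allocation for Matroid Rank\\ Valuations with Subquadratically Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
``A gift that has been stolen three times is frozen.''

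\raggedleft --- a common Yankee swap house rule
\end{quote}

\begin{abstract}
We study the number of value queries needed to divide $m$ indivisible goods fairly among $n$ agents with matroid rank valuations. The Yankee Swap algorithm of Viswanathan and Zick computes a prioritized Lorenz dominating allocation, and its fastest known implementation makes $\tO(m(m+n))$ queries. We attach a counter to every good and obtain a deterministic implementation that makes $n+O(r^{3/2}\log r+r\log m)$ queries, where $r\le m$ is the maximum utilitarian welfare. The bound holds for every order of play, even one revealed online, so it also covers weighted leximin and max weighted Nash welfare allocations. The terms $n$ and $r\log m$ are necessary. We do not know whether the term $r^{3/2}$ is necessary, but we show that the optimal exponent for Lorenz dominance equals the optimal exponent for matroid union.
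\end{abstract}

\section{Introduction}\label{sec:intro}
A university that assigns course seats to students would like to fill as many seats as possible and to treat students evenly. When each additional seat is worth either $0$ or $1$ to a student and marginal values decrease, preferences are \emph{matroid rank functions} (MRFs), and the two aims are compatible. \citet{BEF21} show that such instances always admit a \emph{Lorenz dominating} allocation. This allocation is leximin and envy-free up to any good, maximizes both utilitarian and Nash welfare, and can be chosen by a truthful mechanism.

\citet{VZ23a} compute it with an algorithm called \emph{Yankee Swap}. Agents take turns. On their turn, an agent takes an unassigned good or steals an assigned one. The victim replaces the lost good in the same way, and so on, until someone takes an unassigned good. An agent who cannot start such a \emph{transfer path} leaves the game. With $n$ agents and $m$ goods, the original implementation makes $O(m^2(m+n))$ value queries. A later one makes $\tO(m(m+n))$ queries and handles weighted objectives too \citep{VZ23b}. Here $\tO$ hides factors polylogarithmic in $n+m$.

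Both implementations start every search from scratch, and there may be $m+n$ searches that each visit all the goods. If fairness is ignored, the problem is matroid union, for which $\tO((n+m)\sqrt m)$ queries suffice \citep{Terao25}. Those faster algorithms decide for themselves whom to serve next, whereas the fairness of Yankee Swap comes from serving agents in a prescribed order. This leads us to ask:
\begin{displayquote}
\textit{can agents be served in a prescribed order as quickly as we know how to maximize welfare?}
\end{displayquote}

\subsection{Our Contribution}\label{subsec:contrib}
We show that they can. Let $r\le m$ be the maximum utilitarian welfare. Our main result (Theorems~\ref{thm:correct} and~\ref{thm:runtime}) is a deterministic implementation of Yankee Swap that makes
\[
n+O\bigl(r^{3/2}\log r+r\log m\bigr)
\]
value queries in total, whatever the order of play. After every round, each agent has the same utility as in the original algorithm. We therefore obtain prioritized Lorenz dominating, weighted leximin, max weighted Nash welfare and max weighted $p$-mean welfare allocations within this bound (Corollary~\ref{cor:fair}). To our knowledge, it is the first subquadratic bound for any of these objectives.

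The algorithm adds one house rule to the game. Each good has a counter that records how often it has been examined. Agents try goods with small counters first, and a good is frozen when its counter reaches about twice the square root of the number of allocated goods. The query bound follows easily from this rule. The work lies in proving that freezing never causes an agent to be turned away by mistake. Transfer paths may be much longer than $\sqrt r$, so this is not a statement about distances. We prove it by tracking the spare capacity around the goods with large counters (Lemma~\ref{lem:frozen}).

One would most like a bound of $\tO(n+m)$ on all instances. We neither prove nor refute such a bound. We do show that $\Omega(n+r\log m)$ queries are necessary when $r\le n$, so our algorithm is optimal up to a constant factor when $r^{3/2}\log r=O(n)$ (Proposition~\ref{prop:lower}). We also show that any remaining gap has nothing to do with fairness: for every $\alpha\ge1$, Lorenz dominating allocations can be computed with $\tO((n+m)^\alpha)$ queries if and only if matroid union can be solved with that many (Theorem~\ref{thm:equiv}).

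\subsection{Related Work}\label{subsec:rel-work}
Fair allocation under MRF valuations was developed by \citet{BCIZ21}, \citet{BEF21} and \citet{BV21}. The closest results to ours are the two Yankee Swap papers \citep{VZ23a,VZ23b}. We use their theorems on which order of play achieves which objective.

The idea behind our search is due to \citet{BLSZ14}. They maintain a maximum bipartite matching under vertex arrivals by counting how often each vertex is used and preferring rarely used vertices, and they show that the counts stay $O(\sqrt n)$. We extend this method to matroids given by oracles. Here a transfer can create and destroy edges far from the path, and disjoint paths need not be usable together. We handle the first issue with a weight splitting argument in the style of \citet{Frank81}, and the second by working with cuts. \citet{BHR18} and, for matroids, \citet{BGHKS24} show that shortest augmenting paths cause only $O(r\log^2 r)$ reassignments online. The latter work bounds the number of reassignments and not the cost of finding them.

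We find edges of the exchange graph by the binary search of \citet{Nguyen19} and \citet{CLSSW19}, as do \citet{VZ23b}. Fast algorithms for matroid union are given by \citet{Terao25} and \citet{BMNT23}. Increasing prices also drive the approximate matroid intersection algorithms of \citet{HK26}. The proof of Theorem~\ref{thm:equiv} adapts the decomposition method for polymatroids \citep{Fujishige80,Groenevelt91}; see also \citet{FM20}.

\section{Preliminaries}\label{sec:prelims}
There are agents $N=[n]$ and a set $G$ of $m\ge3$ goods. We write $A+g$ for $A\cup\{g\}$, $A-g$ for $A\setminus\{g\}$, and $x^+$ for $\max\{x,0\}$. The $i$-th unit vector is $e_i$, and $|u|$ is the sum of the entries of a vector $u$.

Each valuation $v_k$ is an MRF: it is submodular, $v_k(\emptyset)=0$, and all marginal values are $0$ or $1$. A \emph{query} returns $v_k(A)$ for one agent $k$ and one bundle $A$, in time at most $\tau$. A set $A$ is \emph{independent} for $k$ if $v_k(A)=|A|$, and $\spn_k(A)=\{g: v_k(A+g)=v_k(A)\}$.

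An \emph{allocation} is a partition $X=(X_0,X_1,\dots,X_n)$ of $G$, where $X_0$ holds the unassigned goods. It is \emph{non-redundant} if $X_k$ is independent for $k$ for all $k\in N$. Its \emph{utility vector} is then $u=(|X_1|,\dots,|X_n|)$. A vector is \emph{feasible} if it is the utility vector of a non-redundant allocation. We let $r$ be the largest value of $|u|$ over feasible $u$, and call an allocation \MAXUSW{} if its utilities sum to $r$.

For a non-redundant $X$, let $F_i(X)=G\setminus\spn_i(X_i)$ be the goods that agent $i$ would like to add. The \emph{exchange graph} has vertex set $G$. It has an edge $g\to g'$ when $g\in X_k$ for some $k\in N$, $g'\notin X_k$, and $X_k-g+g'$ is independent for $k$. We write $\Gamma(g)$ for the out-neighbors of $g$.

Consider a path $(g_1,\dots,g_t)$ with $g_1\in F_i(X)$ and $g_t\in X_0$. To \emph{transfer} along it, we give $g_1$ to $i$ and give each $g_{s+1}$ to the former owner of $g_s$. The path has \emph{no shortcuts} if $g_s\notin F_i(X)$ for $s>1$ and there is no edge $g_s\to g_{s'}$ with $s'>s+1$. The next three lemmas are standard; see \citet[Chapters 39--42]{Schrijver03}.

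\begin{lemma}\label{lem:transfer}
Transferring along a path with no shortcuts gives a non-redundant allocation with utility vector $u+e_i$.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_q$ be the goods of agent $k$ on the path, in order, and let $y_p$ be the successor of $x_p$. Then $y_p\notin\spn_k(X_k-x_p)$, while $y_{p'}\in\spn_k(X_k-x_p)$ for $p'>p$. Replace $x_p$ by $y_p$ for $p=q,\dots,1$. Just before $y_p$ is added, the bundle lies in $\spn_k(X_k-x_p)$, so it stays independent. For $k=i$, the resulting bundle lies in $\spn_i(X_i)$, so $g_1$ can be added as well.
\end{proof}

\begin{lemma}\label{lem:span}
Let $\emptyset\ne D\subseteq X_k$ and $U\subseteq G\setminus D$. If there is no edge from $D$ to $U$, then $U\subseteq\spn_k(X_k\setminus D)$.
\end{lemma}
\begin{proof}
Goods of $U\cap X_k$ lie in $X_k\setminus D$. A good $g'\in U\setminus X_k$ lies in $\spn_k(X_k-g)$ for every $g\in D$. Hence $X_k+g'$ contains a unique circuit, and that circuit avoids $D$.
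\end{proof}

\begin{lemma}\label{lem:cheapest}
Fix a matroid and a cost $w$ on its elements. Call an independent set \emph{cheapest} if it has minimum cost among the independent sets of its size.
\begin{enumerate}
\item[(a)] An independent set $I$ is cheapest if and only if $w(g')\ge w(g)$ whenever $g\in I$, $g'\notin I$ and $I-g+g'$ is independent.
\item[(b)] If $I$ is cheapest and $g$ has minimum cost outside $\spn(I)$, then $I+g$ is cheapest.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the local optimality criterion for bases, applied to the truncation to rank $|I|$. For (b), an independent set $J$ of size $|I|+1$ contains some $g'\notin\spn(I)$, so $w(J)=w(J-g')+w(g')\ge w(I)+w(g)$.
\end{proof}

\subsection{Prioritized Lorenz Dominating Allocations}\label{subsec:lorenz}
An allocation is \emph{Lorenz dominating} if, for every $k$ simultaneously, it maximizes the sum of the $k$ smallest utilities. Given a priority order $\pi:N\to[n]$, it is \emph{Lorenz dominating with respect to $\pi$} if this holds for the perturbed utilities $v_i(X_i)+\pi(i)/n^2$ \citep{BEF21}.

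Yankee Swap starts with all goods unassigned and with the set $P=N$ of playing agents. In each round, a \emph{picking rule} selects some $i\in P$. If the exchange graph has a path from $F_i(X)$ to $X_0$, goods are transferred along a shortest such path. Otherwise $i$ leaves $P$. The game ends when $P$ is empty.

\begin{theorem}[\citealp{VZ23a,VZ23b}]\label{thm:known}
Suppose that agents have MRF valuations.
\begin{enumerate}
\item[(a)] If $X$ is non-redundant with utility vector $u$, there is a path from $F_i(X)$ to $X_0$ if and only if $u+e_i$ is feasible.
\item[(b)] If the rule picks an agent of least utility in $P$, with ties going to the smaller value of $\pi$, the final allocation is Lorenz dominating with respect to $\pi$.
\item[(c)] Given positive agent weights, for each of weighted leximin, weighted Nash welfare and weighted $p$-mean welfare ($p\le1$), there is a rule that depends only on $P$, $u$ and the weights, and under which the final allocation is optimal.
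\end{enumerate}
\end{theorem}

All of these objectives depend only on the utility vector. To reproduce the guarantees, it therefore suffices in each round to move from $u$ to $u+e_i$ exactly when the latter is feasible.

\section{Yankee Swap with Counters}\label{sec:main}
Every good $g$ has a counter $\ell(g)$, which starts at $0$ and never decreases. We write $H_j=\{g:\ell(g)\ge j\}$. The algorithm maintains two invariants.
\begin{description}
\item[(I1)] $X$ is non-redundant, and $\ell(g)=0$ if and only if $g\in X_0$.
\item[(I2)] Every edge $g\to g'$ of the exchange graph satisfies $\ell(g')\ge\ell(g)-1$.
\end{description}
Both hold initially, since the exchange graph has no edges.

\subsection{The Algorithm}\label{subsec:algo}
Algorithm~\ref{algo:main} is Yankee Swap with a new search procedure, given as Algorithm~\ref{algo:search}. The search is depth first, with a stack $S$ and a set $M$ of marked goods. It always moves to an unmarked good with the smallest available counter, and it never moves to a larger counter. When it has exhausted the goods it can reach at some counter value, it \emph{raises} their counters by one and unmarks them. When it reaches an unassigned good, we remove shortcuts from the stack, transfer, and increase the counter of every marked good. Goods with counter at least $2h$ are frozen: the search never visits them.

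\begin{algorithm}[ht]
\caption{Yankee Swap with Counters}\label{algo:main}
\begin{algorithmic}[1]
\State $X\gets(G,\emptyset,\dots,\emptyset)$; \quad $\ell(g)\gets0$ for all $g\in G$; \quad $P\gets N$
\While{$P\ne\emptyset$}
  \State Let the picking rule select $i\in P$
  \State $h\gets\lfloor\sqrt{|G\setminus X_0|}\rfloor+1$
  \If{$\Search(i,h)$ returns a stack $S$ and a marked set $M$}
    \State Let $g_1$ be the highest good of $S$ in $F_i(X)$\label{line:short1}
    \State Until $g_s\in X_0$, let $g_{s+1}$ be the highest good of $S$ in $\Gamma(g_s)$\label{line:short2}
    \State Transfer along $(g_1,g_2,\dots)$ and add $1$ to the counter of every good in $M$\label{line:transfer}
  \Else
    \State $P\gets P-i$
  \EndIf
\EndWhile
\State \Return $X$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\Search(i,h)$}\label{algo:search}
\begin{algorithmic}[1]
\State $S\gets$ the empty stack; \quad $M\gets\emptyset$
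\Loop
  \If{$S$ is empty}
    \State $C\gets\{g'\in F_i(X):\ell(g')<2h\}$
  \Else
    \State $g\gets$ the top of $S$; \quad $C\gets\{g'\in\Gamma(g)\setminus M:\ell(g')\le\ell(g)\}$
  \EndIf
  \If{$C\ne\emptyset$}
    \State Push a good $g'\in C$ of least counter onto $S$ and add it to $M$
    \State \textbf{if} $g'\in X_0$ \textbf{then return} $(S,M)$
  \ElsIf{$S$ is empty}
    \State \Return \texttt{false}
  \Else
    \State Pop $g$ from $S$
    \If{no good of $S$ has counter $\ell(g)$}
      \State $R\gets\{g'\in M:\ell(g')=\ell(g)\}$
      \State Add $1$ to the counter of every good in $R$; \quad $M\gets M\setminus R$ \Comment{a \emph{raise}}
    \EndIf
  \EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}\label{subsec:analysis}
We first show that the invariants survive searches and transfers. We then show that a failed search proves infeasibility.

\begin{lemma}\label{lem:search}
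Suppose that (I1) and (I2) hold when $\Search(i,h)$ is called. Then they hold throughout the call, and after every iteration:
\begin{enumerate}
\item[(a)] Read from the bottom, $S$ is a path along which counters do not increase. If it is nonempty, its first good has the least counter in $F_i(X)$. Every marked good has the same counter as some good of $S$.
\item[(b)] If $g\in M\setminus S$, then every $g'\in\Gamma(g)$ either has $\ell(g')>\ell(g)$, or is marked and has $\ell(g')=\ell(g)$.
\item[(c)] If $g\in S$ lies directly below a good with the same counter, then $\ell(g')\ge\ell(g)$ for all $g'\in\Gamma(g)$.
\end{enumerate}
Moreover, when a set $R$ is raised from $j$ to $j+1$, it consists of assigned goods, and just before the raise every edge out of $R$ ends in $R\cup H_{j+1}$. The call terminates, and creates no counter larger than $2h$.
\end{lemma}
\begin{proof}
The allocation is fixed during the call, and the counter of a marked good changes only at the moment it is unmarked. Part (a) follows from the rules for pushing and raising. In particular, if $g$ is the top of the stack, every marked good has counter at least $\ell(g)$.

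When $g$ is popped, its unmarked out-neighbors have counters larger than $\ell(g)$ and its marked ones have counters at least $\ell(g)$. This is (b) for $g$. It remains true, because counters only grow and marked goods with equal counters are unmarked together. When a good with counter $\ell(g)$ is pushed on top of $g$, no unmarked out-neighbor of $g$ has a smaller counter, and no marked one does either. This gives (c).

The goods of a raised set $R$ have all been popped. They are therefore assigned, and (b) shows that their out-neighbors lie in $R\cup H_{j+1}$. Hence the raise preserves (I1) and (I2). Finally, only goods with counter below $2h$ are marked, and each good is pushed at most once per counter value.
\end{proof}

A transfer may change the exchange graph in many places, so (I2) cannot be checked edge by edge. We use Lemma~\ref{lem:cheapest} to control all the new edges at once.

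\begin{lemma}\label{lem:keep}
Lines~\ref{line:short1}--\ref{line:transfer} of Algorithm~\ref{algo:main} change the utility vector from $u$ to $u+e_i$ and preserve (I1) and (I2).
\end{lemma}
\begin{proof}
Let $X,\ell$ and $X',\ell'$ be the allocation and the counters before and after these lines. By Lemma~\ref{lem:search}(a), the path $(g_1,\dots,g_t)$ is well defined, climbs the stack and ends at its top. It has no shortcuts by construction, so Lemma~\ref{lem:transfer} gives the claim about utilities. The good $g_t$ is the only marked good in $X_0$ and the only good that leaves $X_0$, so (I1) holds.

Call a good of $S$ an \emph{exit} if it is the highest good of $S$ with its counter. Call every other marked good \emph{settled}. By Lemma~\ref{lem:search}(b) and (c), a settled good has no edge to a good with a smaller counter.

We claim that every exit $z$ lies on the path. Goods above $z$ have counters below $\ell(z)$, so none of them is in $F_i(X)$, by Lemma~\ref{lem:search}(a). A good below $z$ is either settled with counter $\ell(z)$, or has a larger counter. In both cases, using (I2) in the second, it has no edge to a good above $z$. Thus the path cannot skip $z$.

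Now fix an agent $k\in N$ and define a cost on goods by
\[
w(g)=\begin{cases}\ell(g)-1&\text{if $g\in X_k$ and $g$ is not settled,}\\ \ell(g)&\text{otherwise.}\end{cases}
\]
Every edge $g\to g'$ with $g\in X_k$ satisfies $w(g')=\ell(g')\ge w(g)$. Hence $X_k$ is cheapest for $k$ by Lemma~\ref{lem:cheapest}(a). If $g_s\in X_k$, then $w(g_{s+1})=\ell(g_{s+1})\le w(g_s)$, because counters do not increase up the stack and strictly decrease after an exit. So the swaps along the path do not increase the cost of $k$'s bundle. For $k\ne i$, it follows that $X'_k$ is cheapest. For $k=i$, we get $w(X'_i)\le w(X_i+g_1)$. The good $g_1$ has the least counter in $F_i(X)$, and $w=\ell$ on that set, so $X'_i$ is cheapest by Lemma~\ref{lem:cheapest}(b).

Let $g\to g'$ be an edge of the new exchange graph with $g\in X'_k$. Lemma~\ref{lem:cheapest}(a) gives $\ell'(g')\ge w(g')\ge w(g)$, so it suffices to show that $w(g)\ge\ell'(g)-1$. If $g\notin X_k$, then $w(g)=\ell(g)\ge\ell'(g)-1$. If $g\in X_k$, then $g$ kept its owner, so it is not on the path and is not an exit. It is therefore unmarked or settled, and in both cases $w(g)=\ell'(g)-1$.
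\end{proof}

We turn to the freezing rule. For a vector $u$ and a set $T\subseteq G$, define the \emph{slack}
\[
\sigma_u(T)=|T|-\sum_{k\in N}\bigl(u_k-v_k(G\setminus T)\bigr)^+ .
\]
An agent with utility $u_k$ holds at least $(u_k-v_k(G\setminus T))^+$ goods of $T$. So $\sigma_u(T)\ge0$ whenever $u$ is feasible. If $u$ is the utility vector of $X$ and $T\supseteq F_i(X)$, then $v_i(G\setminus T)\le u_i$, and therefore
\begin{equation}\label{eq:drop}
\sigma_{u+e_i}(T)=\sigma_u(T)-1 .
\end{equation}
For the current utility vector and counters, let
\[
\kappa_j=\min\{\sigma_u(T): H_j\subseteq T\subseteq G\}.
\]
The next three lemmas show that $\kappa_j$ is small at some moderate level $j$, and that it can grow at higher levels only in a limited way.

\begin{lemma}\label{lem:narrow}
If (I1) and (I2) hold and $a$ goods are assigned, then $\kappa_h\le a/h$ for every integer $h\ge1$.
\end{lemma}
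\begin{proof}
Let $1\le j\le h$ and $k\in N$. By (I2), there is no edge from $D=X_k\cap H_{j+1}$ to $G\setminus H_j$. If $D\ne\emptyset$, Lemma~\ref{lem:span} gives $v_k(G\setminus H_j)\le u_k-|D|$. So $(u_k-v_k(G\setminus H_j))^+\ge|D|$ in all cases. All goods of $H_{j+1}$ are assigned, so summing over $k$ gives
\[
\kappa_h\le\sigma_u(H_j)\le|H_j|-|H_{j+1}| .
\]
Over $j=1,\dots,h$, the right-hand sides add up to at most $|H_1|=a$.
\end{proof}

\begin{lemma}\label{lem:raise}
A raise does not increase any $\kappa_j$.
\end{lemma}
\begin{proof}
Raising $R$ from $j$ to $j+1$ replaces $H_{j+1}$ by $H_{j+1}\cup R$ and changes no other level set. It suffices to show that $\sigma_u(T\cup R)\le\sigma_u(T)$ for every $T$ that contains the old set $H_{j+1}$.

Let $U=G\setminus(T\cup R)$ and $D_k=X_k\cap(R\setminus T)$. The sets $D_k$ partition $R\setminus T$, so it is enough to prove that for each $k\in N$,
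\begin{equation}\label{eq:raise}
\bigl(u_k-v_k(U)\bigr)^+\ge\bigl(u_k-v_k(G\setminus T)\bigr)^++|D_k| .
\end{equation}
If $D_k=\emptyset$, this follows from monotonicity. Otherwise, Lemma~\ref{lem:search} shows that there is no edge from $D_k$ to $U$, and Lemma~\ref{lem:span} gives $U\subseteq\spn_k(X_k\setminus D_k)$. Thus $v_k(U)+|D_k|\le u_k$. Adding $D_k$ to $\spn_k(X_k\setminus D_k)$ increases its value by $|D_k|$, so by submodularity
\[
v_k(U)+|D_k|\le v_k(U\cup D_k)\le v_k(G\setminus T).
\]
These two upper bounds on $v_k(U)+|D_k|$ give \eqref{eq:raise}.
\end{proof}

\begin{lemma}\label{lem:success}
Let $\kappa$ and $\kappa'$ denote the values just before and just after line~\ref{line:transfer} of Algorithm~\ref{algo:main}. Then $\kappa'_{j+1}\le\max\{\kappa_{j+1},\kappa_j-1\}$ for all $j\ge0$.
\end{lemma}
\begin{proof}
Let $H'$ denote the new level sets, and let $b$ be the least counter in $F_i(X)$ before the transfer. By Lemma~\ref{lem:search}(a), every marked good has counter at most $b$.

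If $j>b$, then $H'_{j+1}=H_{j+1}$. Since $\sigma_{u+e_i}\le\sigma_u$, we get $\kappa'_{j+1}\le\kappa_{j+1}$. If $j\le b$, then $H_j$ contains both $H'_{j+1}$ and $F_i(X)$. Applying \eqref{eq:drop} to a set that attains $\kappa_j$ gives $\kappa'_{j+1}\le\kappa_j-1$.
\end{proof}

\begin{lemma}\label{lem:frozen}
If $\Search(i,h)$ returns \texttt{false} in Algorithm~\ref{algo:main}, then $u+e_i$ is infeasible.
\end{lemma}
\begin{proof}
Fix the value of $h$ in this call. Assigned goods stay assigned, so fewer than $h^2$ goods were assigned at every earlier moment. We claim that from the start of the algorithm until this call returns,
\begin{equation}\label{eq:stair}
\kappa_{h+t}\le h-t\qquad\text{for } t=0,1,\dots,h .
\end{equation}
For $t=0$, this is Lemma~\ref{lem:narrow}. For $t\ge1$, we use induction over time. Initially $H_{h+t}=\emptyset$ and $u=0$, so $\kappa_{h+t}=0$. A raise preserves \eqref{eq:stair} by Lemma~\ref{lem:raise}. After a transfer, Lemma~\ref{lem:success} gives $\kappa'_{h+t}\le\max\{h-t,(h-t+1)-1\}=h-t$.

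Taking $t=h$, there is a set $T\supseteq H_{2h}$ with $\sigma_u(T)\le0$ when the call returns. At that moment $F_i(X)\subseteq H_{2h}$, so $\sigma_{u+e_i}(T)<0$ by \eqref{eq:drop}.
\end{proof}

Lemmas~\ref{lem:search}, \ref{lem:keep} and~\ref{lem:frozen} together prove correctness.

\begin{theorem}\label{thm:correct}
For every picking rule, Algorithm~\ref{algo:main} maintains a non-redundant allocation. In a round in which $i$ is picked, the utility vector changes from $u$ to $u+e_i$ if that vector is feasible. Otherwise the allocation is unchanged and $i$ leaves $P$.
\end{theorem}

The algorithm never looks ahead. The picks may be made by an adaptive adversary, and agents may even join while the game is in progress.

\subsection{Computing Path Transfers}\label{subsec:paths}
We never construct the exchange graph. Given an independent set $I$ of agent $k$ and a list $L$ of goods, the procedure $\Find(k,I,L)$ returns the first good of $L$ outside $\spn_k(I)$, if there is one. One query tests whether $v_k(I\cup L)>|I|$. If so, binary search over the prefixes of $L$ locates the good with $\lceil\log_2|L|\rceil$ more queries \citep{Nguyen19,CLSSW19}.

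Each iteration of \Search{} is one call to \Find. If the stack is empty, we use agent $i$, the set $X_i$, and the goods with counter below $2h$. If the top of the stack is $g\in X_k$, we use agent $k$, the set $X_k-g$, and the unmarked goods outside $X_k$ with counter at most $\ell(g)$. In both cases the list is sorted by counter, so the unassigned goods come first. After a positive first query, we spend one more query to learn whether the answer is unassigned, and then search only the relevant part of the list. Thus:
\begin{itemize}
\item an iteration that pushes nothing costs one query;
\item pushing an assigned good costs $O(1+\log r)$ queries;
\item pushing an unassigned good costs $O(\log m)$ queries.
\end{itemize}
Each good in lines~\ref{line:short1}--\ref{line:short2} of Algorithm~\ref{algo:main} is also found by one call to \Find, on the stack read from the top (omitting the querying agent's own goods). All goods of the stack are assigned after the transfer, so this list has length at most $r$.

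\subsection{Time Complexity Analysis}\label{subsec:time}
\begin{theorem}\label{thm:runtime}
For every picking rule, Algorithm~\ref{algo:main} makes at most
\[
Q=n+O\bigl(r^{3/2}\log r+r\log m\bigr)
\]
queries. Apart from the time used by the picking rule, it runs in $O(Q(m+\tau))$ time.
\end{theorem}
\begin{proof}
A good that is pushed stays marked until its counter increases, either in a raise or in line~\ref{line:transfer}. The total number of pushes is therefore the final value of $\sum_g\ell(g)$. At most $r$ goods have a positive counter, and no counter exceeds $2\sqrt r+2$. So there are $O(r^{3/2})$ pushes.

The number of pops is at most the number of pushes, and so is the total length of the transfer paths. At most $r$ pushes are of unassigned goods. Exactly $n$ iterations return \texttt{false}, at one query each. The costs in Section~\ref{subsec:paths} now give the bound on $Q$.

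For the running time, store the owner and the counter of each good in arrays. Each list can be built and bucket sorted in $O(m)$ time. Each query set, raise and transfer also takes $O(m)$ time.
\end{proof}

\begin{corollary}\label{cor:fair}
Under MRF valuations, a non-redundant allocation that is Lorenz dominating with respect to a given priority order can be computed with $n+O(r^{3/2}\log r+r\log m)$ queries, and in $O((n+m^{3/2}\log m)(m+\tau))$ time. The same query bound holds for weighted leximin, max weighted Nash welfare and max weighted $p$-mean welfare ($p\le1$) allocations.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:known}, \ref{thm:correct} and~\ref{thm:runtime}. The rule in Theorem~\ref{thm:known}(b) cycles through $P$ in priority order, which takes constant time per round.
\end{proof}

In course allocation, many goods are seats in the same course. This can lower the cost further.

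\begin{proposition}\label{prop:courses}
Suppose that the goods are partitioned into $q$ courses, and that each $v_k(A)$ depends only on which courses $A$ meets. If the threshold $2h$ in \Search{} is replaced by $\min\{2h,q\}$, then Theorem~\ref{thm:correct} still holds, and the number of queries is $n+O(r\min\{q,\sqrt r\}\log r+r\log m)$.
\end{proposition}
\begin{proof}
Only Lemma~\ref{lem:frozen} needs a new argument, in the case that the threshold is $q$. Suppose that $u+e_i$ is feasible. By Theorem~\ref{thm:known}(a), there is a shortest path $(g_1,\dots,g_t)$ from $F_i(X)$ to $X_0$. Suppose that $g_s$ and $g_{s'}$ belong to the same course, with $s<s'$. If $s=1$, then $g_{s'}\in F_i(X)$. If $s>1$ and $g_{s-1}\in X_k$, then $g_{s'}\notin\spn_k(X_k-g_{s-1})$, so $g_{s-1}\to g_{s'}$ is an edge. Either case gives a shorter path, so $t\le q$. By (I1) and (I2), $\ell(g_1)\le q-1$, and the search cannot return \texttt{false}. Counters now never exceed $\min\{2\sqrt r+2,q\}$, which gives the query bound.
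\end{proof}

\subsection{Comparison to Earlier Algorithms}\label{subsec:comparison}
Table~\ref{tab:compare} lists the query bounds. When $n=\Theta(m)$, we save a factor of about $m^{3/2}$ over the original Yankee Swap and about $m^{1/2}$ over its faster successor. The last algorithm before ours in the table only maximizes welfare. We match it up to logarithmic factors when $n,m=O(r)$, and improve on it when $n$ or $m$ is polynomially larger than $r$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Algorithm & Output & Queries\\
\midrule
\citet{VZ23a} & Lorenz dominating & $O(m^2(m+n))$\\
\citet{VZ23b} & Lorenz and weighted objectives & $\tO(m(m+n))$\\
\citet{Terao25} & \MAXUSW{} only & $\tO((n+m)\sqrt r)$\\
Algorithm~\ref{algo:main} & Lorenz and weighted objectives & $n+O(r^{3/2}\log r+r\log m)$\\
\bottomrule
\end{tabular}
\caption{Value queries for $n$ agents, $m$ goods and maximum welfare $r\le m$.}
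\label{tab:compare}
\end{table}

\section{How Far from Optimal?}\label{sec:optimal}
Lorenz dominating allocations are \MAXUSW{}, so lower bounds for welfare maximization apply to them. Two of the three terms in our bound are unavoidable.

\begin{proposition}\label{prop:lower}
Let $1\le r\le\min\{n,m\}$. A deterministic algorithm that outputs a non-redundant \MAXUSW{} allocation on all instances with maximum welfare at most $r$ makes $\Omega(n+r\log m)$ queries in the worst case.
\end{proposition}
\begin{proof}
If all valuations are zero, the output must assign nothing. The algorithm must query every agent on this instance, since an agent it skips could have valuation $\min\{1,|A|\}$.

Next, for an injection $\phi:[r]\to G$, let $v_k(A)=|A\cap\{\phi(k)\}|$ for $k\le r$, and let the other valuations be zero. Every answer is $0$ or $1$, and the output determines $\phi$. Hence some instance needs $\log_2\frac{m!}{(m-r)!}\ge r\log_2(m/e)$ queries.
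\end{proof}

The remaining term is tied to matroid union, which is the problem of computing a non-redundant \MAXUSW{} allocation. The proof of the next theorem is in Appendix~\ref{apdx:equiv}.

\begin{theorem}\label{thm:equiv}
For every $\alpha\ge1$, the following are equivalent for deterministic algorithms and MRF valuations.
\begin{enumerate}
\item[(i)] A non-redundant \MAXUSW{} allocation can be computed with $\tO((n+m)^\alpha)$ queries.
\item[(ii)] A non-redundant Lorenz dominating allocation, with respect to any given priority order, can be computed with $\tO((n+m)^\alpha)$ queries.
\end{enumerate}
\end{theorem}

Corollary~\ref{cor:fair} gives $\alpha=3/2$. A smaller exponent would improve the best bounds we know of for two well-studied problems. With two agents, welfare maximization is matroid intersection under rank queries, by dualizing one matroid; the best known bound is $\tO(m^{3/2})$ \citep{CLSSW19}. With agents who each want one good, it is bipartite matching in the demand query model of \citet{Nisan21}. The gap between $n$ and $n^{3/2}$ in that model is posed as an open problem by \citet{BBEMN22}.

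\section{Conclusions and Future Work}\label{sec:conclusion}
One counter per good is enough to let Yankee Swap reuse its work between rounds. The resulting algorithm keeps the order of play and the guarantees of the original, and its cost falls from quadratic to $\tO(n+r^{3/2})$ queries.

The main open question is whether $\tO(n+m)$ queries suffice. By Theorem~\ref{thm:equiv}, for Lorenz dominance this is exactly the corresponding question for matroid union. That reduction needs to know the order of play in advance, so the online problem solved by Algorithm~\ref{algo:main} could be strictly harder. It would also be interesting to use counters in variants of Yankee Swap whose valuations are not binary.

\appendix
\section{Missing Proofs from Section~\ref{sec:optimal}}\label{apdx:equiv}
For a nonnegative integer vector $c$, let $\rho(c)$ be the maximum of $|x|$ over feasible vectors $x\le c$. We need the following form of the matroid union theorem.

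\begin{lemma}\label{lem:cut}
Let $X$ be non-redundant, and suppose that its utility vector $u$ is maximal among feasible vectors below $c$. Let $T$ be the set of goods reachable in the exchange graph from $\bigcup_{i:\,u_i<c_i}F_i(X)$, and let $b_k=v_k(G\setminus T)$. Then $T\cap X_0=\emptyset$, we have $|X_k\setminus T|=\min\{c_k,b_k\}$ for all $k\in N$, and
\[
|u|=|T|+\sum_{k\in N}\min\{c_k,b_k\}=\rho(c).
\]
\end{lemma}
\begin{proof}
If $T$ met $X_0$, then $u+e_i$ would be feasible for some $i$ with $u_i<c_i$, by Theorem~\ref{thm:known}(a). This contradicts maximality.

Clearly $|X_k\setminus T|\le\min\{c_k,b_k\}$. If $X_k$ meets $T$, then Lemma~\ref{lem:span} with $D=X_k\cap T$ gives $b_k\le|X_k\setminus T|$. Otherwise $|X_k\setminus T|=u_k$. In that case either $u_k=c_k$, or $F_k(X)\subseteq T$ and so $b_k\le u_k$. Summing over $k$ gives the first equality. Any non-redundant allocation with utilities below $c$ gives agent $k$ at most $\min\{c_k,b_k\}$ goods outside $T$, which gives the second.
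\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Statement (ii) implies (i), since Lorenz dominating allocations are \MAXUSW. Assume (i). By applying that algorithm to the MRFs $\min\{v_k,c_k\}$, we can compute an allocation that attains $\rho(c)$ for any $c$.

\paragraph{The recursive problem.}
We are given a feasible vector $a$ and a list $L$ of agents, with repetitions allowed. Starting from $u=a$, process the entries in order, and \emph{accept} an entry $i$ by replacing $u$ with $u+e_i$ whenever that is feasible. The task is to find a non-redundant allocation with the final utility vector. Feasible vectors are closed downwards, so an agent who is rejected once is always rejected afterwards. By Theorem~\ref{thm:known}(b), it therefore suffices to solve the case in which $a=0$ and $L$ consists of $m$ copies of the priority order.

Let $c^t$ be $a$ plus the unit vectors of the first $t$ entries. After $t$ entries, $u$ is maximal among feasible vectors below $c^t$, so $|u|=\rho(c^t)$ by Lemma~\ref{lem:cut}. Hence entry $t$ is accepted if and only if $\rho(c^t)>\rho(c^{t-1})$. If $|L|\le1$, at most two calls to the assumed algorithm solve the problem.

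\paragraph{Splitting the instance.}
For $|L|\ge2$, let $c=c^{\lfloor|L|/2\rfloor}$. Compute an allocation $X$, with utility vector $u$, that attains $\rho(c)$. Compute $T$ and $b$ as in Lemma~\ref{lem:cut}. A graph search using \Find{} does this with $\tO(n+m)$ queries, since each call either discovers a new good or finishes an agent or a good.

The \emph{outer} instance has goods $G\setminus T$ and the valuations $v_k$. The \emph{inner} instance has goods $T$ and the MRFs $A\mapsto v_k(A\cup(G\setminus T))-b_k$. For a vector $d$, write $d^{\out}=\min\{d,b\}$ and $d^{\inn}=(d-b)^+$ coordinatewise, so that $d=d^{\out}+d^{\inn}$. We use four facts.
\begin{enumerate}
\item The union of a non-redundant outer allocation and a non-redundant inner allocation is non-redundant. This follows from submodularity.
\item If $x$ is feasible, then $x^{\inn}$ is feasible for the inner instance. Indeed, if $Y$ realizes $x$, then $Y_k\cap T$ has inner value at least $x_k-b_k$.
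\item The vector $c^{\out}$ is feasible for the outer instance, by Lemma~\ref{lem:cut}.
\item We have $\rho^{\inn}(c^{\inn})=|T|$. Indeed, $u^{\inn}\le c^{\inn}$ is feasible for the inner instance, and $|u^{\inn}|\ge|u|-|c^{\out}|=|T|$.
\end{enumerate}
We claim that whenever $d\le c$ or $d\ge c$,
\begin{equation}\label{eq:split}
\rho(d)=\rho^{\out}(d^{\out})+\rho^{\inn}(d^{\inn}).
\end{equation}
Fact 1 shows that the left side is at least the right side. If $d\le c$, Fact 2 gives $\rho(d)\le|d^{\out}|+\rho^{\inn}(d^{\inn})$, and Fact 3 gives $|d^{\out}|=\rho^{\out}(d^{\out})$. If $d\ge c$, counting goods outside and inside $T$ gives $\rho(d)\le\rho^{\out}(d^{\out})+|T|$, and Fact 4 gives $|T|=\rho^{\inn}(d^{\inn})$. This proves \eqref{eq:split}.

Entry $t$ increases exactly one of $(c^t)^{\out}$ and $(c^t)^{\inn}$; call it outer or inner accordingly. By \eqref{eq:split}, it is accepted if and only if it is accepted in its own instance. Outer entries in the first half of $L$ are all accepted, by Fact 3. Inner entries in the second half are all rejected, by Fact 4. We therefore recurse on two problems:
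\begin{itemize}
\item the outer instance, with start vector $c^{\out}$ and the outer entries of the second half;
\item the inner instance, with start vector $a^{\inn}$ and the inner entries of the first half.
\end{itemize}
Both start vectors are feasible, by Facts 3 and 2. By Fact 1, the union of the two answers is the required allocation.

\paragraph{Counting queries.}
Both new lists have length at most $\lceil|L|/2\rceil$, so the recursion has depth $O(\log(nm))$. In each subproblem, discard the agents who have start value $0$ and do not appear in the list. An agent $k$ in the outer list has $c_k<b_k$, and one in the inner list has $c_k>b_k$. Hence, at any depth, each agent appears in at most one list. Each good also appears in at most one subproblem at that depth. Since start vectors are feasible, a subproblem has no more agents with positive start value than it has goods.

The subproblems at one depth thus have at most $n+2m$ agents and goods in total. A query to any of them is simulated by one query to the original instance. Since $\alpha\ge1$, each depth costs $\tO((n+m)^\alpha)$ queries, and (ii) follows.
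\end{proof}

\end{document}
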